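# Odd-Fair Zielonka's Algorithm: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sağlam and Schmuck adapted Zielonka's algorithm to parity games in which player Odd is bound by strong transition fairness. Their main theorem says that each of its two mutually recursive procedures returns the winning region of its player. We show on a game with four vertices that this is false for the procedure of Odd. The procedure of Even is nevertheless correct as published, so the algorithm solves every game if it is started with an even bound on the priorities. We prove this by one short induction that treats both players alike. The same induction gives their second theorem, the existence of maximal winning Odd strategy templates, at full strength. The proofs rely on no earlier result.

## 1 Introduction

*Odd-fair parity games* are parity games in which some edges of player Odd are *live*: if Odd is to win a play that visits a vertex infinitely often, he must take each of its live edges infinitely often. Banerjee et al. [2] solve these games by a nested fixed-point formula. Sağlam and Schmuck [7] propose a variant of Zielonka's algorithm [8], consisting of procedures $\mathsf{SOLVE}_{\mathsf{Even}}$ and $\mathsf{SOLVE}_{\mathsf{Odd}}$. To prove it correct, they first extract *strategy templates* for Odd from a ranking of the fixed-point iteration. They then combine templates along the recursion, with a separate argument for each player.

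The ***main contribution*** of this paper is a short correctness proof for this algorithm. The theorem of [7, Sec. 5.4] cannot be proved as it stands, because $\mathsf{SOLVE}_{\mathsf{Odd}}$ can miss vertices won by Odd (Ex. 8). We prove the half of the theorem that concerns $\mathsf{SOLVE}_{\mathsf{Even}}$ in full, and a corrected version of the other half (Thm. 9). Both winning regions are then computed by the unchanged code, with one more level of recursion if the largest priority is odd. The proof is short because it asks less of a recursive call. The call need not find the whole winning region of its player, only a part of it that is non-empty whenever possible. This weaker requirement can be phrased symmetrically in the two players.

The ***second contribution*** is a direct proof that maximal winning Odd strategy templates exist (Thm. 4). We read a template off the outermost loop of the algorithm. Hence the fixed-point formula, its ranking and the repeated addition of live edges on new cycles all disappear. Determinacy and positional strategies for Even, which [7] imports, come out as by-products.

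The closest earlier argument is that of Abdulla, Clemente, Mayr and Sandberg [1] for stochastic parity games. They run Zielonka's recursion with positive-probability attractors, on subgames closed under random moves. They show that the player of the top priority wins almost surely on the result, and the opponent with positive probability elsewhere. Our procedure $\mathsf{LOOP}$ and our traps are theirs, with live edges in the place of random moves; see also [3] for a related recursion. Their proof is probabilistic and concerns finite-memory strategies, whereas ours is a combinatorial argument about single plays. Our layerings correspond to one level of an attractor decomposition [6], and the idea of a winning *core* closed under live edges appears informally in [7]. Another route to fair games is the reduction of Hausmann et al. [5] to ordinary parity games, based on the gadgets of [4]. It solves a different game graph and relies on the theory of ordinary parity games, neither of which is needed here.

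## 2 Preliminaries

**Odd-fair parity games.** We fix a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $V=V_{\mathsf{Even}}\uplus V_{\mathsf{Odd}}$, priorities $\chi:V\to\{1,2,\dots\}$, and live edges $E^\ell\subseteq E\cap(V_{\mathsf{Odd}}\times V)$. We write $E(v)$ and $E^\ell(v)$ for successor sets, $\Lambda$ for a player and $\neg\Lambda$ for the opponent.

A *play* is an infinite path. It *honours* an edge $(v,w)$ if it visits $v$ finitely often or takes $(v,w)$ infinitely often. It is *fair* if it honours all live edges. Its *parity*, Even or Odd, is that of the largest priority it sees infinitely often. Odd wins the fair plays of parity Odd, and Even wins all other plays.

Strategies may depend on the whole history. The *winning region* $\mathcal W_\Lambda$ consists of the vertices from which $\Lambda$ has a winning strategy. The two regions are clearly disjoint.

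**Subgames and traps.** A *subgame* is a set $S\subseteq V$ such that every $v\in S$ has a successor in $S$ and satisfies $E^\ell(v)\subseteq S$. A *$\Lambda$-trap in $S$* is a subgame $T\subseteq S$ with no edge from $T\cap V_\Lambda$ to $S\setminus T$. A $\Lambda$-trap in a $\Lambda$-trap in $S$ is again a $\Lambda$-trap in $S$. In contrast to [7], no live edge may leave a subgame or a trap.

**Attractors.** For a subgame $S$ and $R\subseteq S$, let $R_0=R$. Obtain $R_{j+1}$ by adding to $R_j$ every $v\in S$ such that

1. $E(v)\cap S\subseteq R_j$, or
2. $v\in V_\Lambda$ and $E(v)\cap R_j\neq\emptyset$, or
3. $E^\ell(v)\cap R_j\neq\emptyset$.

Put $A=\mathsf{Attr}_\Lambda(S,R)=\bigcup_j R_j$. This operator is monotone and idempotent in $R$, and maps $\emptyset$ to $\emptyset$. The *rank* of $v\in A$ is the least $j$ with $v\in R_j$. Every $\Lambda$-vertex of $A\setminus R$ has an edge to a vertex of smaller rank. We fix one such edge for each of them and call it *attracting*.

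For $\Lambda=\mathsf{Odd}$, rule 3 is a special case of rule 2. Thus this one definition gives both operators $\mathsf{SafeReach}^f_{\mathsf{Odd}}$ and $\mathsf{SafeReach}^f_{\mathsf{Even}}$ of [7], with predecessors taken inside $S$ as usual in Zielonka's algorithm.

**Lemma 1.** *Let $A=\mathsf{Attr}_\Lambda(S,R)$.*

*(a) $S\setminus A$ is a $\Lambda$-trap in $S$.*

*(b) If a fair play in $S$ honours the attracting edges and visits $A$ infinitely often, then it visits $R$ infinitely often.*

*Proof.* (a) None of the three rules applies to a vertex of $S\setminus A$. Together with the fact that no live edge leaves $S$, this is the definition of a trap.

(b) Among the vertices of $A$ visited infinitely often, let $v$ have least rank. Suppose $v\notin R$. Then either all successors of $v$ in $S$ have smaller rank, or a live or attracting edge leads from $v$ to a smaller rank. In both cases a vertex of smaller rank is visited infinitely often, a contradiction. ∎

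## 3 Strategy Templates

Odd may use a vertex finitely often without regard to its live edges. The following game, to which we return in Sec. 5, shows how this helps him.

**Example 2.** Consider these four vertices.

| vertex | owner | priority | successors |
|---|---|---|---|
| $u$ | Even | 1 | $u$, $r$ |
| $r$ | Odd | 1 | $x$, $e$ |
| $x$ | Even | 3 | $x$ |
| $e$ | Even | 2 | $e$ |

The only live edge is $(r,e)$. Let Odd move from $r$ to $x$. A play from $u$ then either stays at $u$ forever, or passes $r$ once and stays at $x$. All these plays are fair and have parity Odd. Hence $\mathcal W_{\mathsf{Odd}}=\{u,r,x\}$ and $\mathcal W_{\mathsf{Even}}=\{e\}$.

Templates describe such behaviour by demanding live edges only on cycles.

**Definition 3** ([7, Sec. 3]). An *Odd strategy template* is a subgraph $(W,E')$ of $(V,E)$ such that, for every $v\in W$:

- if $v\in V_{\mathsf{Even}}$, then $E'(v)=E(v)$;
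- if $v\in V_{\mathsf{Odd}}$ lies on no cycle of $(W,E')$, then $|E'(v)|=1$;
- if $v\in V_{\mathsf{Odd}}$ lies on a cycle of $(W,E')$, then $E^\ell(v)\subseteq E'(v)$ and $1\le|E'(v)|\le|E^\ell(v)|+1$.

An Odd strategy is *compliant* if its plays use only edges of $E'$ out of $W\cap V_{\mathsf{Odd}}$ and honour all of these edges. The template is *winning* if every compliant strategy wins from all of $W$. It is *maximal* if moreover $W=\mathcal W_{\mathsf{Odd}}$.

A compliant strategy always exists: at each $v\in W\cap V_{\mathsf{Odd}}$, take the successors in $E'(v)$ in rotation. So a winning template has $W\subseteq\mathcal W_{\mathsf{Odd}}$.

## 4 Existence of Maximal Winning Odd Strategy Templates

The goal of this section is the following theorem of [7, Sec. 4].

**Theorem 4.** *Every Odd-fair parity game has a maximal winning Odd strategy template.*

Sec. 4.1 introduces layerings, and Sec. 4.2 turns any layering for Odd into a winning template. The algorithm then supplies a layering that covers $\mathcal W_{\mathsf{Odd}}$. The proof is therefore completed in Sec. 5.4, which does not assume Thm. 4.

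### 4.1 Cores and Layerings

A *$\Lambda$-selector* on a subgame $S$ selects, for each $\Lambda$-vertex of $S$, one outgoing edge that ends in $S$. A play in $S$ *follows* the selector if it honours all live and all selected edges, and uses no other edges out of $\Lambda$-vertices. Suffixes of such a play follow the selector too.

**Definition 5.** Player $\Lambda$ *rules* a subgame $S$ if there is a $\Lambda$-selector on $S$, called a *witness*, such that all plays in $S$ that follow it have parity $\Lambda$. A *$\Lambda$-core in $S$* is a $\neg\Lambda$-trap in $S$ that $\Lambda$ rules.

A *$\Lambda$-layering of $S$ ending in $X_k$* is a sequence $S=X_0\supseteq\dots\supseteq X_k$ with $k\ge0$, together with a $\Lambda$-core $D_i$ in $X_i$ for each $i<k$, such that
$$X_{i+1}=X_i\setminus A_i,\qquad\text{where } A_i=\mathsf{Attr}_\Lambda(X_i,D_i).$$

By Lem. 1(a), each $X_i$ is a $\Lambda$-trap in $S$. The *layers* $A_i$ partition $S\setminus X_k$. The *selected edges of the layering* are those of a fixed witness on each $D_i$, together with the attracting edges on each $A_i\setminus D_i$.

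**Lemma 6.** *If a $\Lambda$-layering of $S$ ends in $\emptyset$, then $\Lambda$ rules $S$.*

*Proof.* The selected edges of the layering form a selector on $S$. Take a play that follows it, and let $i$ be least such that the play visits $A_i$ infinitely often. Some suffix stays in $X_i$. By Lem. 1(b), this suffix reaches $D_i$.

It then never leaves $D_i$. Indeed, $\neg\Lambda$ has no edge from $D_i$ to $X_i\setminus D_i$, and the live and selected edges out of $D_i$ end in $D_i$. So a suffix follows the witness on $D_i$, and the play has parity $\Lambda$. ∎

### 4.2 Construction of a Layer-based Strategy Template

**Proposition 7.** *If an Odd-layering of $V$ ends in $X_k$, then there is a winning Odd strategy template with vertex set $W=V\setminus X_k$.*

*Proof.* Let $H$ consist of all edges out of $W\cap V_{\mathsf{Even}}$, the selected edges of the layering, and the live edges out of the cores $D_i$. Label each $v\in A_i$ by the pair $(i,\text{rank of }v\text{ in }A_i)$, and order the labels lexicographically. For an edge $(v,w)\in H$ with $v\in A_i$ there are three cases.

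- If $w\notin X_i$, then $w\in A_j$ for some $j<i$, so the label decreases.
- If $w\in X_i$ and $v\notin D_i$, then either the edge is attracting, or $v$ is an Even vertex and entered $A_i$ by rule 1. Again the label decreases.
- If $w\in X_i$ and $v\in D_i$, then $w\in D_i$, because $D_i$ is an Even-trap in $X_i$ and the witness stays in $D_i$. The label remains $(i,0)$.

Hence $H\subseteq W\times W$, and every infinite path of $H$ eventually stays in a single $D_i$. Likewise, every cycle of $H$ lies in a single $D_i$.

Obtain $E'$ from $H$ by keeping only the selected edge at each Odd vertex that lies on no cycle of $H$. This destroys no cycle. An Odd vertex on a cycle lies in a core, so it has exactly its live edges and its selected edge. Thus $(W,E')$ is a template.

Consider a play from $W$ under a compliant strategy. It is a path of $H$, so it eventually stays in some $D_i$. Every Odd vertex that it visits infinitely often lies on a cycle, so the play honours the live edges and the selected edge of that vertex. Therefore the play is fair, and a suffix of it follows the witness on $D_i$. Odd wins it. ∎

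## 5 Zielonka's Algorithm for Odd-Fair Parity Games

We recall the algorithm in Sec. 5.1 and correct its specification in Sec. 5.2. Complexity and correctness are treated in Secs. 5.3 and 5.4.

### 5.1 The Odd-fair Zielonka's Algorithm

The following is [7, Alg. 1] in our notation. The input is a subgame $S$ and an upper bound $n\ge0$ on its priorities, and $\Lambda$ is the parity of $n$. Note that $n=0$ forces $S=\emptyset$.

```
procedure SOLVE_Λ(n, S)
    if S = ∅ then return ∅
    X ← S
    repeat
        Z ← X \ Attr_Λ(X, {v ∈ X : χ(v) = n})
        D ← SOLVE_¬Λ(n − 1, Z)
        X ← X \ Attr_¬Λ(X, D)
    until D = ∅
    if Λ = Even then return X else return Attr_Odd(S, X)
```

By Lem. 1(a), the sets $X$ and $Z$ are always subgames, and $Z$ has no priority above $n-1$. Every round but the last shrinks $X$, so all calls terminate.

### 5.2 What the Algorithm Computes

The theorem of [7, Sec. 5.4] asserts that $\mathsf{SOLVE}_\Lambda(n,V)=\mathcal W_\Lambda$, provided that the procedures are correct for all smaller bounds. This fails for $n=3$.

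**Example 8.** Run $\mathsf{SOLVE}_{\mathsf{Odd}}(3,V)$ on the game of Ex. 2. In the first round, $\mathsf{Attr}_{\mathsf{Odd}}(V,\{x\})=\{x,r\}$, so $Z=\{u,e\}$. This subgame consists of two self-loops, and the recursive call returns $D=\{e\}$. The attractor $\mathsf{Attr}_{\mathsf{Even}}(V,\{e\})$ contains $r$ by rule 3 and then $u$ by rule 2. This leaves $X=\{x\}$, and the second round has $Z=D=\emptyset$. The output is
$$\mathsf{Attr}_{\mathsf{Odd}}(V,\{x\})=\{x,r\}\neq\{u,r,x\}=\mathcal W_{\mathsf{Odd}}.$$

The run is the same if predecessors are taken in the whole game of the current call rather than inside $X$. The proviso on smaller bounds is met: for $n=0,2$ by Thm. 9(a) below, and for $n=1$ because the procedure returns $V$ and Odd wins everywhere by playing fairly.

The proof in [7] lets Even play her attracting edges on the complement of the output. Here the attracting edge $(u,r)$ leads into the output. The same game affects the proof of Thm. 4 in [7, App. A.2], which claims that every "minimal" play returns infinitely often to the vertices of least fixed-point rank. The first outer iterate of that fixed point discards $e$, hence $r$, hence $u$, so the minimal play $u^\omega$ never visits such a vertex.

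The correct statement is as follows.

**Theorem 9.** *Let $n$ be an upper bound on the priorities of an Odd-fair parity game.*

*(a) If $n$ is even, then $\mathsf{SOLVE}_{\mathsf{Even}}(n,V)=\mathcal W_{\mathsf{Even}}$, and its complement is $\mathcal W_{\mathsf{Odd}}$.*

*(b) If $n$ is odd, then $\mathsf{SOLVE}_{\mathsf{Odd}}(n,V)$ is a subset of $\mathcal W_{\mathsf{Odd}}$, and it is empty only if $\mathcal W_{\mathsf{Odd}}$ is empty. The whole region is $\mathcal W_{\mathsf{Odd}}=V\setminus\mathsf{SOLVE}_{\mathsf{Even}}(n+1,V)$.*

### 5.3 Complexity of the Algorithm

A call runs at most $|V|+1$ rounds, each with one recursive call and two linear-time attractor computations. This is the recurrence of Zielonka's original algorithm, and it gives time $O(|E|\,(|V|+1)^n)$. By Thm. 9, we take for $n$ the largest priority rounded up to an even number.

The rounding has a natural explanation: for odd $d\ge3$, Odd-fair games with priorities up to $d$ already encode ordinary parity games with priorities up to $d+1$. To see this, add a vertex $e$ of priority 2 with only a self-loop. For each $v$ of priority $d+1$, redirect the edges entering $v$ to a new Odd vertex $v'$, which has an ordinary edge to $v$ and a live edge to $e$. Give $v$ and $v'$ priority 1. Odd loses by moving to $e$. A play that avoids $e$ is unfair exactly if the original play sees $d+1$ infinitely often, and otherwise it has the original parity. So every old vertex keeps its winner.

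### 5.4 Correctness of the Algorithm

Let $\mathsf{LOOP}_\Lambda$ be the procedure of Sec. 5.1 with the last line replaced by "return $X$", also in all recursive calls. We first analyse this symmetric procedure, and then check that the last line has no effect inside the recursion.

**Proposition 10.** *Let $X=\mathsf{LOOP}_\Lambda(n,S)$. Then*

*(i) some $\neg\Lambda$-layering of $S$ ends in $X$, and*

*(ii) $X$ is a $\Lambda$-core in $S$.*

*Proof.* We use induction on $n$. Both claims are trivial for $S=\emptyset$, which covers $n=0$. Otherwise number the rounds $0,\dots,k$. Let $X_i$ be the value of the variable $X$ at the start of round $i$, and let $Z_i,D_i$ be the sets computed in that round. Then $D_k=\emptyset$ and $X=X_k$.

(i) By induction, $D_i$ is a $\neg\Lambda$-core in $Z_i$. By Lem. 1(a), $Z_i$ is a $\Lambda$-trap in $X_i$. So $D_i$ is a $\neg\Lambda$-core in $X_i$, and $X_0\supseteq\dots\supseteq X_k$ is a $\neg\Lambda$-layering.

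(ii) By (i), $X$ is a $\neg\Lambda$-trap in $S$. It remains to show that $\Lambda$ rules $X$. By induction, a $\Lambda$-layering of $Z_k$ ends in $D_k=\emptyset$. So $\Lambda$ rules $Z_k$ by Lem. 6.

Let $N=\{v\in X:\chi(v)=n\}$ and $B=\mathsf{Attr}_\Lambda(X,N)=X\setminus Z_k$. Extend a witness on $Z_k$ by the attracting edges on $B\setminus N$ and by arbitrary edges into $X$ on $N$. Take a play in $X$ that follows this selector. If it visits $B$ infinitely often, then by Lem. 1(b) it sees the top priority $n$ infinitely often. Otherwise a suffix stays in $Z_k$ and follows the witness there. In both cases the play has parity $\Lambda$. ∎

**Lemma 11.** *We have $\mathsf{SOLVE}_{\mathsf{Even}}(n,S)=\mathsf{LOOP}_{\mathsf{Even}}(n,S)$ for even $n$, and $\mathsf{SOLVE}_{\mathsf{Odd}}(n,S)=\mathsf{Attr}_{\mathsf{Odd}}(S,\mathsf{LOOP}_{\mathsf{Odd}}(n,S))$ for odd $n$.*

*Proof.* We show by induction on $n$ that the two procedures compute the same sequence of sets $X$. For $n=0$ there is nothing to show, and for odd $n$ the recursive calls agree by induction.

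For even $n>0$, where $\mathsf{LOOP}$ receives $D$, the procedure $\mathsf{SOLVE}$ receives $D'=\mathsf{Attr}_{\mathsf{Odd}}(Z,D)$. This set is empty exactly if $D$ is. Since $Z$ is an Even-trap in $X$, each Even vertex of $Z$ has the same successors in $Z$ as in $X$. Induction on the rank gives $D\subseteq D'\subseteq\mathsf{Attr}_{\mathsf{Odd}}(X,D)$. Thus $\mathsf{Attr}_{\mathsf{Odd}}(X,D')=\mathsf{Attr}_{\mathsf{Odd}}(X,D)$, and both procedures remove the same set. ∎

*Proof of Thms. 4 and 9.* First note that every Even-core in $V$ is contained in $\mathcal W_{\mathsf{Even}}$. Indeed, if Even always takes the edges of a witness, the play stays in the core. It is then either unfair or follows the witness, so she wins.

Let $n$ be even. By Lem. 11 and Prop. 10(ii), $X=\mathsf{SOLVE}_{\mathsf{Even}}(n,V)$ is an Even-core in $V$, so $X\subseteq\mathcal W_{\mathsf{Even}}$. By Props. 10(i) and 7, there is a winning Odd template on $V\setminus X$, so $V\setminus X\subseteq\mathcal W_{\mathsf{Odd}}$. As the winning regions are disjoint, both inclusions are equalities, and the template is maximal. This proves Thm. 9(a) and Thm. 4.

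Let $n$ be odd, and put $X=\mathsf{LOOP}_{\mathsf{Odd}}(n,V)$. By Prop. 10(ii), $X$ is an Odd-core in $V$. By Lem. 11, the output of $\mathsf{SOLVE}_{\mathsf{Odd}}$ is $\mathsf{Attr}_{\mathsf{Odd}}(V,X)$, which is the only layer of an Odd-layering with $k=1$. By Prop. 7, it lies in $\mathcal W_{\mathsf{Odd}}$. If it is empty, then $X=\emptyset$, and Even rules $V$ by Prop. 10(i) and Lem. 6. Then $V$ is an Even-core in itself, and $\mathcal W_{\mathsf{Odd}}=\emptyset$. The last claim of Thm. 9(b) is part (a) for the bound $n+1$. ∎
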